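# A short proof of the characterization of stationary lattice polymers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Noack proved that, under regularity assumptions and up to scaling and reflection, there are exactly four stationary 1+1 dimensional lattice polymers with edge weights $(Y,h(Y))$: the gamma, beta, inverse-gamma and inverse-beta models. We give a short, self-contained proof under weaker hypotheses. The function $h$ is affine because otherwise one fixed rational function would have its only pole at $-h'(y)$ for a whole interval of $y$ on which $h'$ varies. The four families of laws then come from one moment recursion. No characterization theorem for beta or gamma laws is assumed.

## 1. Statement and background

Let $R_1,R_2,Y$ be independent positive random variables, and let $h$ be a function with $h(Y)>0$. Consider the directed polymer with boundary weights distributed as $R_1,R_2$ and bulk edge weights distributed as $(Y,h(Y))$. Its ratios of partition functions are stationary when

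$$
\Big(Y+h(Y)\frac{R_1}{R_2},\ \ Y\frac{R_2}{R_1}+h(Y)\Big)\overset{d}{=}(R_1,R_2). \tag{1}
$$

We call $(R_1,R_2,Y)$ **stationary** for $h$ if (1) holds. This is the $T^{h,Y}$-invariance of [CN].

Let $\mathrm{Ga}(p,\beta)$ be the law on $(0,\infty)$ with density proportional to $x^{p-1}e^{-\beta x}$. Let $\mathrm{Be}(p,\beta)$ be the law on $(0,1)$ with density proportional to $x^{p-1}(1-x)^{\beta-1}$. The four basic models are as follows, where $p,q,\beta>0$ and, for example, $1/\mathrm{Be}$ denotes the law of the reciprocal of a beta variable.

| model | $h(y)$ | $R_1$ | $R_2$ | $Y$ |
|---|---|---|---|---|
| gamma (strict-weak) | $1$ | $\mathrm{Ga}(p+q,\beta)$ | $1/\mathrm{Be}(p,q)$ | $\mathrm{Ga}(q,\beta)$ |
| beta | $1-y$ | $\mathrm{Be}(p+q,\beta)$ | $1/\mathrm{Be}(p,q)$ | $\mathrm{Be}(q,\beta)$ |
| inverse-gamma (log-gamma) | $y$ | $1/\mathrm{Ga}(q,\beta)$ | $1/\mathrm{Ga}(p,\beta)$ | $1/\mathrm{Ga}(p+q,\beta)$ |
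| inverse-beta | $y-1$ | $1/\mathrm{Be}(q,\beta)$ | $1/\mathrm{Be}(p,\beta+q)-1$ | $1/\mathrm{Be}(p+q,\beta)$ |

The parameters $(\lambda,\mu)$ of [CN] are $(p,q)$ in the first two rows and $(p,p+q)$ in the last two. See [CN] for the origins of these models.

**Theorem 1.** *Let $R_1,R_2,Y$ be independent with densities $f_1,f_2,f_3$. Assume that each set $O_j=\{f_j>0\}\subset(0,\infty)$ is open, that $O_3$ is an interval, and that $f_j$ is twice differentiable on $O_j$. Let $h:O_3\to(0,\infty)$ be three times differentiable, with $r_2/r_1+h'(y)\ne0$ on $O_1\times O_2\times O_3$. If $(R_1,R_2,Y)$ is stationary for $h$, then $h(y)=a+by$ with $\max(a,b)>0$.*

**Theorem 2.** *Let $h(y)=a+by$ with $\max(a,b)>0$. Let $R_1,R_2,Y$ be independent, positive and non-degenerate, with $h(Y)>0$. Then $(R_1,R_2,Y)$ is stationary for $h$ if and only if the triple below has the laws of the indicated model for some $p,q,\beta>0$.*

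| case | triple | model |
|---|---|---|
| $a=0<b$ | $(R_1,\ \frac1bR_2,\ Y)$ | inverse-gamma |
| $b=0<a$ | $(R_1,\ \frac1aR_2,\ Y)$ | gamma |
| $b<0<a$ | $(-\frac baR_1,\ \frac1aR_2,\ -\frac baY)$ or $(\frac1aR_2,\ -\frac baR_1,\ 1+\frac baY)$ | beta |
| $a<0<b$ | $(-\frac baR_1,\ -\frac1aR_2,\ -\frac baY)$ | inverse-beta |
| $a,b>0$ | $(\frac1aR_2,\ \frac baR_1,\ 1+\frac baY)$ | inverse-beta |

Thus, under the hypotheses of Theorem 1, the four models are the only stationary ones up to scaling and reflection.

### Previous proofs

With extra hypotheses, these are the two main theorems of Chaumont and Noack [CN, Theorems 1.2 and 1.4].

For the first, they extend the map in (1) to an involution in three variables. They prove its existence, uniqueness, smoothness and measure preservation, and compute its $3\times3$ Jacobian. They then differentiate the resulting density identity three times, obtain a polynomial identity in $s=r_2/r_1$, and evaluate it at $s=-h'(y)$. I know of no other proof of this theorem.

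For the second, they determine the possible domains of the involution and treat four cases. These cases rest on Lukacs' characterization of gamma laws [L] and on the Seshadri–Wesołowski characterization of beta laws [SW].

Croydon and Sasada [CS] organize the affine cases around two bijections, still relying on those two characterizations. Gyotoku [G] uses web geometry to find the laws whose independence is preserved by a given analytic map. That method assumes positive continuous densities, and the paper does not address the determination of $h$.

### What is new

1. **A simpler reason for $h$ to be affine.** We keep the density of $R_2/R_1$ in the equation instead of eliminating it. After two differentiations, it yields a rational function whose pole is located at $-h'(y)$, so $h'$ cannot vary. The involution, its Jacobian and the third differentiation are not needed.
2. **A self-contained classification.** One lemma, proved in full, gives both existence and uniqueness for all four models. Beyond calculus and elementary probability, we use only that beta and gamma laws are determined by their moments.
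3. **Weaker hypotheses.** Both theorems in [CN] assume that the map in (1) sends $O_1\times O_2\times O_3$ onto $O_1\times O_2$. We drop this. In Theorem 1 we need one derivative fewer for each of $h$ and $f_3$. In Theorem 2 we also drop the condition $r_2/r_1\neq-b$ imposed in the beta case.

Several ingredients are borrowed. The relevance of the value $s=-h'(y)$, and the two symmetries, come from [CN]. Section 2 is a form of the independence reformulation in [CN] and [CS] that needs no invertibility. Taking a mixed derivative of a log-density is a standard device; see for example [KV]. Lemma 3 is equivalent to the theorems of [L] and [SW] taken together. Its joint proof below is in the spirit of Findeisen's proof of Lukacs' theorem by moments and a change of measure [F], and of the regression method of [SW].

## 2. Stationarity as a pair of independence statements

Put
$$
G(s,y)=\big(y+h(y)/s,\ \ sy+h(y)\big).
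$$
The second coordinate of $G(s,y)$ is $s$ times the first. With $S=R_2/R_1$, condition (1) reads $G(S,Y)\overset d=(R_1,R_2)$.

Consequently, three laws form a stationary triple if and only if they are the individual laws of $R_1,R_2,Y$ in a quadruple of positive variables satisfying

$$
R_2=SR_1=SY+h(Y),\qquad R_1\perp R_2,\qquad S\perp Y. \tag{2}
$$

Here $\perp$ denotes independence, and $Y$ is no longer assumed independent of $(R_1,R_2)$.

Indeed, if (1) holds, then $(G(S,Y),S,Y)$ is such a quadruple. Conversely, in (2) the pair $(S,Y)$ has the same law as $(R_2/R_1,Y)$ has for an independent triple, and $G(S,Y)=(R_1,R_2)$. This gives (1).

## 3. Proof of Theorem 1

**The density identity.** The variable $S=R_2/R_1$ has a density $g$ and lies almost surely in the open set $Q=\{x_2/x_1:x_1\in O_1,\ x_2\in O_2\}$. For $(s,y)\in Q\times O_3$ write
$$
r_1=y+h(y)/s,\qquad r_2=sy+h(y),\qquad L=s+h'(y).
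$$
By hypothesis $\partial_y r_2=L\ne0$. Since $r_2/r_1=s$ and $O_3$ is an interval, $G$ is injective on $Q\times O_3$. Its Jacobian determinant is $-r_1L/s$. So $G(S,Y)\overset d=(R_1,R_2)$ gives

$$
r_1f_1(r_1)\,f_2(r_2)=g(s)\,f_3(y)\,\frac{s}{|L|}\qquad\text{for a.e. }(s,y)\in Q\times O_3. \tag{3}
$$

Suppose that $h''\not\equiv0$. Since $h''$ is continuous, $h''(Y)\neq0$ with positive probability. Also $G(S,Y)\in O_1\times O_2$ almost surely. Hence there is an open rectangle $I\times J\subset Q\times O_3$ on which $h''(y)\ne0$ and $(r_1,r_2)\in O_1\times O_2$.

On this rectangle, (3) equates $g(s)$ almost everywhere with a positive continuous function of $(s,y)$ that is twice differentiable in $s$. By Fubini's theorem and continuity, that function does not depend on $y$. Take it as the version of $g$ on $I$. Then (3) holds everywhere on $I\times J$.

**Two derivatives.** Let $\eta_j=\log f_j$ and $\gamma=\log g$. We differentiate first along the level curves of $r_1$ and then along those of $r_2$, using
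$$
D=s\,\partial_s+\frac hL\,\partial_y,\qquad \widetilde D=\partial_s-\frac yL\,\partial_y .
$$
These operators satisfy $Dr_1=0$, $Dr_2=r_2$ and $\widetilde Dr_2=0$.

Applying $D$ to the logarithm of (3) gives
$$
r_2\,\eta_2'(r_2)=s\gamma'(s)+\frac{\varphi}{L}-\frac{\psi}{L^2},
$$
where $\varphi=h\eta_3'+h'$ and $\psi=hh''$ depend only on $y$. Applying $\widetilde D$ kills the left side and leaves

$$
\big(s\gamma'(s)\big)'=\frac{(y\varphi)'}{L^2}-\frac{y\varphi h''+y\psi'+2\psi}{L^3}+\frac{2yh\,(h'')^2}{L^4}. \tag{4}
$$

**The pole cannot move.** The three numerators in (4) depend only on $y$, and the last is nonzero on $J$. So for each $y\in J$, the right side is a rational function of $s$ with exactly one pole, at $s=-h'(y)$.

The left side does not depend on $y$. These rational functions therefore agree on the interval $I$, so they are identical and have the same pole. Thus $h'$ is constant on $J$, contradicting $h''\neq0$ there.

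Hence $h''\equiv0$ on the interval $O_3$, and $h(y)=a+by$. Positivity of $h$ gives $\max(a,b)>0$. ∎

## 4. One lemma for beta and gamma laws

Let $\varepsilon\in\{0,1\}$. Write $\Lambda_0=\mathrm{Ga}$, $I_0=(0,\infty)$ and $\Lambda_1=\mathrm{Be}$, $I_1=(0,1)$.

**Lemma 3.** *Let $X,Z$ be independent with values in $I_\varepsilon$, with $Z$ non-degenerate. Define $W$ and $T$ by*

$$
W=X+Z-\varepsilon XZ,\qquad X=TW. \tag{5}
$$

*Then $T\perp W$ if and only if, for some $p,q,\beta>0$,*

$$
X\sim\Lambda_\varepsilon(p,\beta+\varepsilon q),\qquad Z\sim\Lambda_\varepsilon(q,\beta). \tag{6}
$$

*In that case $T\sim\mathrm{Be}(p,q)$ and $W\sim\Lambda_\varepsilon(p+q,\beta)$.*

**Proof.** *Sufficiency.* The map $(x,z)\mapsto(t,w)$ is a bijection from $I_\varepsilon^2$ onto $(0,1)\times I_\varepsilon$, and
$$
(1-\varepsilon x)z=(1-t)w,\qquad(1-\varepsilon x)(1-\varepsilon z)=1-\varepsilon w,\qquad(1-\varepsilon x)\,dx\,dz=w\,dt\,dw .
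$$
Let $k_0(w)=e^{-\beta w}$ and $k_1(w)=(1-w)^{\beta-1}$. Up to a constant, the joint law (6) is
$$
x^{p-1}\big[(1-\varepsilon x)z\big]^{q-1}k_\varepsilon(w)\,(1-\varepsilon x)\,dx\,dz
=t^{p-1}(1-t)^{q-1}\,dt\cdot w^{p+q-1}k_\varepsilon(w)\,dw .
$$
So $T$ and $W$ are independent with the stated laws.

*Necessity when all moments are finite.* Suppose $T\perp W$, and put
$$
m=\mathbb EZ,\qquad \bar m=1-\varepsilon m,\qquad v=\operatorname{Var}Z>0,\qquad
\xi_n=\frac{\mathbb EX^{n+1}}{\mathbb EX^n},\qquad \omega_n=\frac{\mathbb EW^{n+1}}{\mathbb EW^n}.
$$
From $X=TW$ and $T\perp W$ we get, for integers $n,j\ge0$,
$$
\frac{\mathbb EW^{n+j}}{\mathbb EW^n}=\frac{\mathbb E[X^nW^j]}{\mathbb EX^n}.
$$
On the right, substitute $W=Z+(1-\varepsilon Z)X$ and use $X\perp Z$. For $j=1,2$ this gives
$$
\begin{aligned}
\omega_n&=m+\bar m\,\xi_n,\\
\omega_n\omega_{n+1}&=(m^2+v)+2(m\bar m-\varepsilon v)\,\xi_n+(\bar m^2+\varepsilon v)\,\xi_n\xi_{n+1}.
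\end{aligned}
$$
Inserting the first equation into the second yields

$$
(m\bar m-\varepsilon v\,\xi_n)\,\xi_{n+1}=v+(m\bar m-2\varepsilon v)\,\xi_n. \tag{7}
$$

The coefficient of $\xi_{n+1}$ is positive. This is clear for $\varepsilon=0$, and for $\varepsilon=1$ it follows from $v<m(1-m)$ and $\xi_n<1$. So the three numbers $m$, $v$ and $\xi_0=\mathbb EX$ determine every $\xi_n$ and $\omega_n$. They therefore determine all the moments $\mathbb EW^n$ and $\mathbb ET^n=\mathbb EX^n/\mathbb EW^n$.

There is no need to solve (7), because some member of the family (6) has the same three numbers. Indeed, $\mathrm{Ga}(q,\beta)$ realizes every positive mean and variance, and $\mathrm{Be}(q,\beta)$ realizes every mean $m\in(0,1)$ and variance $v\in(0,m(1-m))$. Once $q,\beta$ are fixed, the mean of $\Lambda_\varepsilon(p,\beta+\varepsilon q)$ runs through $I_\varepsilon$ as $p$ varies.

By sufficiency, the computation above also applies to this member. Hence our $T$ and $W$ have the moments, and therefore the laws, of $\mathrm{Be}(p,q)$ and $\Lambda_\varepsilon(p+q,\beta)$. They are independent and determine $(X,Z)$, so (6) follows.

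*Necessity in general.* Moments can be infinite only when $\varepsilon=0$. In that case, reweight the probability measure by a constant multiple of $e^{-W}=e^{-X}e^{-Z}$. This preserves $X\perp Z$, $T\perp W$ and non-degeneracy, and makes all moments finite. So the reweighted laws of $X$ and $Z$ are $\mathrm{Ga}(p,\beta')$ and $\mathrm{Ga}(q,\beta')$ for some $p,q,\beta'>0$.

The original laws then have densities proportional to $x^{p-1}e^{-(\beta'-1)x}$ and $z^{q-1}e^{-(\beta'-1)z}$. Integrability forces $\beta=\beta'-1>0$, which gives (6). ∎

## 5. Proof of Theorem 2

**Normalization.** With $(U,V)=(Y,h(Y))$, the left side of (1) is $(U+VR_1/R_2,\ UR_2/R_1+V)$. So (1) is unaffected by either of the following:

- scaling, $(R_1,R_2,U,V)\mapsto(c_1R_1,c_2R_2,c_1U,c_2V)$ with $c_1,c_2>0$;
- reflection, $(R_1,R_2,U,V)\mapsto(R_2,R_1,V,U)$.

Each triple in the table of Theorem 2 is obtained by these operations, and they turn $h$ into the function of the indicated model. It therefore suffices to treat $h(y)=1-\varepsilon y$ and $h(y)=y-\varepsilon$ for $\varepsilon\in\{0,1\}$. For $h(y)=1-y$, the two triples in the table are reflections of each other.

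**Change of variables.** We use the form (2) of stationarity and substitute as follows.

| $h(y)$ | $X$ | $Z$ | $T$ | $W$ |
|---|---|---|---|---|
| $1-\varepsilon y$ | $1/S$ | $Y$ | $1/R_2$ | $R_1$ |
| $y-\varepsilon$ | $1/(R_2+\varepsilon)$ | $1/R_1$ | $1/(1+S)$ | $1/Y$ |

In the first row, $R_2=SR_1$ becomes $X=TW$, and $R_1=Y+h(Y)/S$ becomes $W=Z+(1-\varepsilon Z)X$.

In the second row, $R_2+\varepsilon=(1+S)Y$ becomes $X=TW$. Given this, $S=R_2/R_1$ becomes $W-X=(1-\varepsilon X)Z$.

So in both rows, (2) says exactly that (5) holds with $X\perp Z$ and $T\perp W$. Moreover, under these substitutions the laws in Lemma 3 are exactly those of the four models in Section 1.

**The four models are stationary.** Take independent $X,Z$ as in (6), and define $R_1,R_2,S,Y$ by (5) and the table. These variables and $h(Y)$ are positive, and Lemma 3 gives (2).

**There are no others.** Suppose (2) holds. In both rows $Z$ is non-degenerate, so Lemma 3 identifies the laws once we know that $X,Z\in I_\varepsilon$. This is automatic for $\varepsilon=0$. For $h(y)=y-1$, it follows from $R_2>0$ and $R_1>Y>1$.

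For $h(y)=1-y$ we have $Z=Y\in(0,1)$, and we need $S>1$. By (2),
$$
R_2-1=Y(S-1),\qquad 1-R_1=(1-Y)(S-1)/S .
$$
The sign of $S-1$ is thus a function of $R_1$ and also a function of $R_2$. Since $R_1\perp R_2$, this sign is almost surely constant. It is not zero, because $R_1$ is non-degenerate.

If $S>1$, Lemma 3 gives the beta model. If $S<1$, reflection replaces $S$ by $1/S$ and keeps $h$, so $(R_2,R_1,1-Y)$ has the laws of the beta model. These are the two alternatives in the theorem. ∎
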